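\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathsf{val}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal Distance Labeling for Circle Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circle graph is the intersection graph of chords of a circle. We ask how many bits must be written on each of its $n$ vertices so that the distance between any two vertices can be recovered from their two labels alone. To our knowledge, the best bounds so far were $\Omega(\log^2 n)$, inherited from trees, and $\Oh(n)$, inherited from general graphs. A result of Dragan, Corneil, K\"ohler, and Xiang [Discret.\ Appl.\ Math.\ 160(12)] gives labels of $\Oh(\log^3 n)$ bits with additive error two.

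We show that the optimal length is $\Theta(\sqrt n)$ bits for exact distances, and $\Theta(\log^2 n)$ bits as soon as additive error one is allowed. Both schemes are decoded in constant time, and the second applies to all polygon-circle graphs. We also prove that exact labels for trapezoid graphs need $\Omega(\log^2 n/\log\log n)$ bits, while $\Oh(\log^2 n)$ bits suffice. Thus the logarithmic schemes known for permutation graphs extend to neither circle graphs nor trapezoid graphs.
\end{abstract}

\section{Introduction}

Many graph classes are defined by choosing a type of geometric object and joining two objects when they intersect. Such a description makes adjacency easy to test, but says much less about distances, since a shortest path depends on objects other than its two ends.

This paper is about \emph{circle graphs}, for which the objects are chords of a circle. They include all trees and all permutation graphs (the intersection graphs of segments joining two parallel lines), and a chord model can be found in polynomial time~\cite{Spinrad}. They are also central to the theory of vertex-minors, where they play the role that planar graphs play for minors~\cite{GKMW}.

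We also consider three related classes. In \emph{polygon-circle graphs} the objects are convex polygons inscribed in a circle. In \emph{trapezoid graphs}~\cite{DGP} they are trapezoids with one base on each of two parallel lines. If every upper base is a single point, we get \emph{simple-triangle graphs}~\cite{CK}, which still contain all interval graphs and all permutation graphs.

\paragraph{Informative labeling schemes.}
A labeling scheme stores a graph by giving each vertex a binary string, its label. A query about two vertices must then be answered from their labels, with no access to the graph. Kannan, Naor, and Rudich~\cite{KNR} studied this for adjacency, and Peleg~\cite{Peleg} for general functions. The size of a scheme is the length of its longest label. For adjacency in circle graphs $\Oh(\log n)$ bits are enough, as each chord can store its endpoints.

\paragraph{Distance labelings.}
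Gavoille, Peleg, P\'erennes, and Raz~\cite{GPPR} proved that the optimal size of distance labels is $\Theta(n)$ for general graphs and $\Theta(\log^2 n)$ for trees. Courcelle and Vanicat~\cite{CV} obtained size $\Oh(\log^2 n)$ for every class of bounded clique-width. Katz, Katz, and Peleg~\cite{KKP} gave the same bound for interval and permutation graphs. It was reduced to $\Oh(\log n)$ by Gavoille and Paul~\cite{GP} for interval and circular-arc graphs, and by Bazzaro and Gavoille~\cite{BG} for permutation graphs. The last paper also shows that comparability graphs of three-dimensional posets need $\Omega(n^{1/3})$ bits.

\paragraph{Distance labeling for circle graphs.}
For exact distances in circle graphs we know of no earlier bounds beyond those for trees and for general graphs. Our main result determines the optimal size up to a constant factor.

\begin{theorem}\label{th:exact}
Circle graphs with at most $n$ vertices have exact distance labels of $\Oh(\sqrt n)$ bits, computable in polynomial time and decodable in constant time. Every exact scheme for these graphs has size at least $\sqrt n/2-\Oh(1)$.
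\end{theorem}

Dragan, Corneil, K\"ohler, and Xiang~\cite{DCKX} showed that every connected circle graph has $\Oh(\log n)$ spanning trees such that each distance is exceeded by at most two in one of them. Labeling these trees gives additive error two with $\Oh(\log^3 n)$ bits. We improve both the error and the size. By Theorem~\ref{th:exact}, polylogarithmic labels cannot have a smaller error.

\begin{theorem}\label{th:approx}
Polygon-circle graphs with at most $n$ vertices have distance labels of $\Oh(\log^2 n)$ bits with additive error one, decodable in constant time. For every fixed additive error, $\Omega(\log^2 n)$ bits are necessary already for circle graphs.
\end{theorem}

\paragraph{On trapezoid graphs.}
Interval and permutation graphs both have logarithmic labels, so one might expect the same of trapezoid graphs. The lower bound for trees does not apply here, as the only trees in this class are caterpillars. Nevertheless, no such scheme exists.

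\begin{theorem}\label{th:trap}
Every exact distance labeling scheme for simple-triangle graphs with at most $n$ vertices has size $\Omega(\log^2 n/\log\log n)$. Trapezoid graphs have an exact scheme of size $\Oh(\log^2 n)$.
\end{theorem}

\paragraph{Related works.}
Acan et al.~\cite{Acan} designed succinct centralised data structures for circle, polygon-circle and trapezoid graphs. They support adjacency, degree and neighbourhood queries, but not distances. Tsakalidis, Wild, and Zamaraev~\cite{TWZ} gave a succinct distance oracle for permutation graphs and, in that centralised setting, listed distance queries in circle graphs as an open problem. For the much wider induced-minor-free classes, Filtser, Karol, Le, and Lehner~\cite{FKLL} recently constructed separators made of $\tilde{\Oh}(\sqrt n)$ stars and used them to approximate distances with additive error two.

\section{Overview and organisation}

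Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:approx} we cut the circle into two arcs, separating a corner of $u$ from a corner of $v$, and grow balls around both vertices. Once a ball reaches both arcs, its four extreme corners decide whether it touches another such ball. Of course, a label cannot hold these corners for all cuts and radii. A recursive decomposition reduces the cuts to $\Oh(\log n)$ per vertex and estimates every distance up to two. After that, four radii per cut suffice.

This leaves a single question: is there a chord that joins the two arcs and is, among all such chords, closest both to $u$ and to $v$? In Section~\ref{sec:exact} we see that this is an emptiness query for a rectangle, one side of which is known to $u$ and the other to $v$. For $m$ points it can be answered with labels of $\Oh(\sqrt m)$ bits, and our bound on $m$ decreases geometrically along the decomposition. Conversely, such queries can encode any $\sqrt m\times\sqrt m$ binary matrix.

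Section~\ref{sec:trap} treats trapezoid graphs. We build graphs whose distances evaluate the maximum of a range of monotone functions. We then hide independent random symbols in these functions at many scales, and add up the information that the labels must carry about each scale.

Several ingredients come from earlier work. Separators of small diameter were used for distance labels by Katz, Katz, and Peleg~\cite{KKP}. Circle graphs were separated by the neighbourhoods of two chords in~\cite{DCKX}; we prove a version that also controls the arcs. Representing a vertex by four extreme neighbours is a technique from the schemes for permutation graphs~\cite{BG,GJ}, and we use its analogue for balls. The grid in Section~\ref{sec:exact} is standard in range searching~\cite{ABR}. The samples in Section~\ref{sec:trap} are the two-dimensional nets of Faure~\cite{Faure}, and passing to ever larger tuples of labels is an idea from the lower bound for trees~\cite{GPPR}.

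\section{Preliminaries}\label{sec:prelim}

\paragraph{Labeling schemes.}
Graphs are unweighted and undirected, $d(u,v)$ is the distance, and logarithms are binary. A scheme consists of an encoder, which assigns a string $\ell(v)$ to each vertex of a graph from the class, and a decoder, which does not depend on the graph. It has \emph{additive error $r$} if for $u\ne v$ the decoder, given $\ell(u)$ and $\ell(v)$, returns a number in $[d(u,v),d(u,v)+r]$. It is \emph{exact} if $r=0$. Decoding time is measured on a word RAM with $\Theta(\log n)$-bit words and random access to the two labels.

We assume that graphs are connected. Otherwise, we label each component separately and add its number, using $\Oh(\log n)$ bits. Our lower bounds use only connected graphs.

Two vertex sets \emph{touch} if they share a vertex or are joined by an edge. We identify a vertex with its singleton. The ball $B(u,i)=\{z:d(u,z)\le i\}$ is connected, and
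\begin{equation}\label{eq:balls}
d(u,v)\le i+j+1\quad\Longleftrightarrow\quad B(u,i)\text{ and }B(v,j)\text{ touch}.
\end{equation}

\paragraph{Polygon-circle graphs.}
A \emph{model} consists of points $1,\dots,N$ in clockwise order on a circle, partitioned into nonempty sets $P(v)$, the \emph{corners} of the vertices. Two vertices are adjacent if the convex hulls of their corners intersect. Circle graphs are those with a model in which every vertex has two corners. We may assume $N\le 2n^2$, since it is enough to keep one corner for each vertex and four alternating corners for each edge. A point is thus described by $\Oh(\log n)$ bits. For every vertex we fix one corner $c(v)$, its \emph{home}. For a vertex set $X$, let $P(X)=\bigcup_{v\in X}P(v)$.

\begin{property}\label{pr:hull}
Two connected vertex sets $X,Y$ touch if and only if the convex hulls of $P(X)$ and $P(Y)$ intersect.
\end{property}
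\begin{proof}
If the sets touch, the hulls clearly intersect. If the hulls intersect, then either $X$ and $Y$ share a corner, and hence a vertex, or there are corners $x,y,x',y'$ in this cyclic order with $x,x'\in P(X)$ and $y,y'\in P(Y)$. The union of the polygons of $X$ contains a curve from $x$ to $x'$, and that of $Y$ contains a curve from $y$ to $y'$. Both curves lie in the disc, so they meet.
\end{proof}

\paragraph{Organisation of the labels.}
Each label has $\Oh(\log n)$ parts and begins with pointers to them, which take $\Oh(\log^2 n)$ bits. We use the fact that a vector of $s$ bits can be stored in $\Oh(s)$ bits so that \emph{rank} (the number of ones in a prefix) and \emph{select} (the position of the $i$-th one) take constant time~\cite{Jacobson,CM}.

\section{Scheme of Size $\Oh(\log^2 n)$ with Error One}\label{sec:approx}

\subsection{Properties of cuts}

A \emph{cut} is a nonempty proper interval $A$ of $\{1,\dots,N\}$. Its \emph{sides} are the arcs $A$ and $\bar A=\{1,\dots,N\}\setminus A$. We order $A$ clockwise and $\bar A$ counterclockwise, so both orders start at the same place on the circle. A vertex or a vertex set \emph{crosses} $A$ if it has corners on both sides. A vertex with all corners in $A$ is not adjacent to one with all corners in $\bar A$. Hence every connected crossing set contains a crossing vertex.

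The \emph{frame} of a crossing set consists of its first and last corner on each side. We say that $X$ \emph{precedes} $Y$ if, on both sides, the last corner of $X$ is strictly before the first corner of $Y$. This can be tested from the two frames.

\begin{property}\label{pr:frame}
Two connected sets crossing $A$ touch if and only if neither precedes the other.
\end{property}
\begin{proof}
If $X$ precedes $Y$, then $P(X)$ and $P(Y)$ lie in disjoint arcs, so the sets do not touch. Conversely, suppose that they do not touch. By Property~\ref{pr:hull}, the circle splits into two arcs containing $P(X)$ and $P(Y)$, respectively. Each side of the cut meets both arcs, so each side has in its interior exactly one of the two boundaries between them. One arc therefore consists of a prefix of $A$ and a prefix of $\bar A$, and the other of the remaining suffixes.
\end{proof}

Let $\rho_A(u)$ be the distance from $u$ to the set of vertices crossing $A$. A crossing vertex at this distance from $u$ is \emph{nearest to $u$}. We say that $A$ \emph{separates} $u$ and $v$ if their homes are on different sides.

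\begin{property}\label{pr:nearest}
If $A$ separates $u$ and $v$, then $d(u,v)\ge\rho_A(u)+\rho_A(v)$. Equality holds if and only if some crossing vertex is nearest to both $u$ and $v$.
\end{property}
\begin{proof}
Every path from $u$ to $v$ crosses $A$, so it contains a crossing vertex. Thus $d(u,v)$ is the minimum of $d(u,z)+d(z,v)$ over crossing vertices $z$.
\end{proof}

A \emph{portal} is a pair $(A,w)$ of a cut and a vertex crossing it. The \emph{record} of $u$ for this portal consists of $\rho_A(u)$, $d(u,w)$, and the frames of the balls $B(u,i)$ for
\[
\max\{\rho_A(u),\,d(u,w)-3\}\le i\le d(u,w).
\]
These balls cross $A$, and there are at most four of them. A record therefore takes $\Oh(\log n)$ bits.

\begin{lemma}\label{le:record}
Let $(A,w)$ be a portal with $d(u,w)+d(w,v)\le d(u,v)+2$. From the records of $u$ and $v$ one can compute in constant time
\[
\max\{d(u,v),\ \rho_A(u)+\rho_A(v)+1\}.
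\]
\end{lemma}
\begin{proof}
Put $D=d(u,w)+d(w,v)$ and $\rho=\rho_A(u)+\rho_A(v)$. Then $D-2\le d(u,v)\le D$. If $D\le\rho+1$, the answer is $\rho+1$. Otherwise it is the least $t\in\{D-2,D-1,D\}$ with $t\ge\rho+1$ and $d(u,v)\le t$. It remains to test the last inequality for a given such $t\ge\rho+1$.

Start with $i=d(u,w)$ and $j=d(v,w)$. Since $w$ crosses $A$, we have $i\ge\rho_A(u)$ and $j\ge\rho_A(v)$. Decrease $i$ and $j$, preserving these two inequalities, until $i+j=t-1$. This is possible because $t-1\ge\rho$. The total decrease is $D-t+1\le3$, so the records contain the frames of $B(u,i)$ and $B(v,j)$. By Property~\ref{pr:frame} and~\eqref{eq:balls}, the frames determine whether $d(u,v)\le t$.
\end{proof}

\subsection{Choosing the portals}

A \emph{region} is a union of at most two intervals of $\{1,\dots,N\}$.

\begin{lemma}\label{le:split}
Every region $U$ with $|U|\ge2$ can be partitioned into at most four smaller regions, its children, and assigned at most six portals $(A,w)$ with $A\subseteq U$, so that the following holds.
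\begin{enumerate}
\item Every child is an interval or has at most $|U|/2$ points. If $U$ is an interval, every child has at most $\lceil|U|/2\rceil$ points.
\item If a connected set $X$ has corners $p,q$ in different children, then for one of the portals $(A,w)$ the points $p,q$ are on different sides of $A$ and $X$ touches $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $U$ is an interval, split it into intervals $I,J$ whose sizes differ by at most one. Otherwise let $I,J$ be its two maximal intervals. Take an inclusion-maximal set of pairwise non-adjacent vertices crossing the cut $I$. By Property~\ref{pr:frame}, they can be numbered $w_1,\dots,w_m$ so that each precedes the next. Choose corners $a_t\in I$ and $b_t\in\bar I$ of $w_t$. Comparing points in the order of their side, define
\[
\sigma(p)=\begin{cases}|\{t:a_t<p\}|&\text{if }p\in I,\\ |\{t:b_t<p\}|&\text{if }p\in\bar I.\end{cases}
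\]
We need two facts about a connected set $X$ with corners $p$ and $q$.

\smallskip
(a) \emph{If $\sigma(p)<t\le\sigma(q)$, then $X$ touches $w_t$.} Indeed, either $p$ is an end of the chord $a_tb_t$, or this chord separates $p$ from $q$. In both cases Property~\ref{pr:hull} applies.

\smallskip
(b) \emph{If $p\in I$, $q\in\bar I$ and $\sigma(p)=\sigma(q)=i$, then $X$ touches $w_t$ for some $t\in\{i,i+1\}\cap[1,m]$.} The set $X$ contains a crossing vertex, so by maximality it touches some $w_j$, and $X\cup\{w_j\}$ is connected. Suppose that $j\notin\{i,i+1\}$, and note that $\sigma(a_j)=j-1$. By (a), applied to the corners $a_j$ and $p$, the set $X\cup\{w_j\}$ touches $w_i$ if $j<i$, and $w_{i+1}$ if $j>i+1$. As $w_j$ does not touch that vertex, $X$ does.

\smallskip
Let $i$ be a median of $\sigma$ on $U$. The children are the nonempty sets among
\[
\{p\in U:\sigma(p)<i\},\quad \{p\in U:\sigma(p)>i\},\quad \{p\in I:\sigma(p)=i\},\quad \{p\in J:\sigma(p)=i\}.
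\]
The function $\sigma$ is monotone along $I$ and along $J$. Hence the first two sets are regions with at most $|U|/2$ points, and the last two are subintervals of $I$ and $J$. This proves the first claim.

For $K\in\{I,J\}$, write $K_t=\{p\in K:\sigma(p)<t\}$. We assign to $U$ those of the pairs
\[
(I,w_t),\quad (I_t,w_t),\quad (J_t,w_t),\qquad t\in\{i,i+1\}\cap[1,m],
\]
that are portals. Let $X,p,q$ be as in the second claim. Unless $\sigma(p)=\sigma(q)=i$, we may swap $p$ and $q$ so that $\sigma(p)<t\le\sigma(q)$ for some $t\in\{i,i+1\}$. If one of the points is in $I$ and the other in $J$, then (a) or (b) gives a suitable portal $(I,w_t)$.

Otherwise both points lie in the same $K\in\{I,J\}$. As they are in different children, we have $\sigma(p)<t\le\sigma(q)$, and $X$ touches $w_t$ by (a). The interval $K_t$ contains $p$ but not $q$. Let $e$ be the one of $a_t,b_t$ on the side of the cut $I$ that contains $K$. Then $p\le e<q$ and $\sigma(e)=t-1$, so $e\in K_t$. The other of $a_t,b_t$ is outside $K$. Thus $w_t$ crosses $K_t$, and $(K_t,w_t)$ is a suitable portal.
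\end{proof}

Apply Lemma~\ref{le:split} recursively, starting from $\{1,\dots,N\}$ and stopping at single points. A grandchild of $U$ has at most $\lceil|U|/2\rceil\le2|U|/3$ points. The decomposition therefore has depth $\Oh(\log n)$, and
\begin{equation}\label{eq:decay}
|U|\le(2/3)^{\lfloor i/2\rfloor}N\qquad\text{for every region $U$ at depth $i$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:approx}]
The label of $u$ contains $c(u)$ and the sequence of child numbers leading to the leaf $\{c(u)\}$. For each portal of each region on this path, it also contains the ends of the cut and the record of $u$. This takes $\Oh(\log^2 n)$ bits.

Given two labels, the decoder finds the last region containing both homes. This takes constant time, since the two sequences of child numbers occupy $\Oh(1)$ words. Among the portals $(A,w)$ of this region whose cut separates $u$ and $v$, it selects one minimising $d(u,w)+d(w,v)$. By Lemma~\ref{le:split}, applied to a shortest path from $u$ to $v$, the vertex of some candidate portal touches that path. Hence the minimum is at most $d(u,v)+2$. The decoder returns the value from Lemma~\ref{le:record}, which by Property~\ref{pr:nearest} is $d(u,v)$ or $d(u,v)+1$.

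For the lower bound, fix an error $r$. Given a tree, replace every edge by a path of length $r+1$. The result is a tree, hence a circle graph, and distances between original vertices are multiples of $r+1$. Labels with error $r$ determine them exactly. The claim follows, as exact labels for $n$-vertex trees need $\Omega(\log^2 n)$ bits~\cite{GPPR}.
\end{proof}

\section{Exact Scheme of Size $\Oh(\sqrt n)$}\label{sec:exact}

\subsection{Removing the error}

The decoder above errs only when equality holds in Property~\ref{pr:nearest} for the selected cut. To recognise this case, we describe the nearest crossing vertices by an interval.

\begin{property}\label{pr:interval}
For every cut $A$ and vertex $u$ there is an interval $I_A(u)$ of the side containing $c(u)$ such that a crossing vertex is nearest to $u$ if and only if it has a corner in $I_A(u)$.
\end{property}
\begin{proof}
If $u$ crosses $A$, take $I_A(u)=\{c(u)\}$. Otherwise the ball $X=B(u,\rho_A(u)-1)$ contains no crossing vertex, so all its corners are on the side of $c(u)$. Let $I_A(u)$ be the interval from the first of them to the last. A crossing vertex $z$ is nearest to $u$ exactly when it touches $X$.

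If $z$ has no corner in $I_A(u)$, then $P(z)$ and $P(X)$ lie in disjoint arcs, and $z$ does not touch $X$. If it has one, that corner lies strictly between two corners of $X$. Since $z$ also has a corner on the other side, it touches $X$ by Property~\ref{pr:hull}.
\end{proof}

Let $\Pi_A$ be the set of pairs $(a,b)\in A\times\bar A$ such that $a$ and $b$ are corners of the same vertex. Using the orders of the sides, we view it as a point set in the plane. If $c(u)\in A$ and $c(v)\in\bar A$, then Properties~\ref{pr:nearest} and~\ref{pr:interval} give
\begin{equation}\label{eq:rect}
d(u,v)=\rho_A(u)+\rho_A(v)\quad\Longleftrightarrow\quad\Pi_A\cap\bigl(I_A(u)\times I_A(v)\bigr)\ne\emptyset.
\end{equation}

\begin{lemma}\label{le:rect}
Let $\Pi$ be a set of $m\ge1$ points in the plane. One can assign $\Oh(\sqrt m)$ bits to every interval $I$ of the $x$-axis and to every interval $J$ of the $y$-axis, so that the strings of $I$ and $J$ alone determine in constant time whether $I\times J$ contains a point of $\Pi$.
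\end{lemma}
\begin{proof}
Let $s=\lceil\sqrt m\rceil$. Fix an $x$-order and a $y$-order of the points, breaking ties arbitrarily. Divide the $x$-order into at most $s$ \emph{columns} of at most $s$ consecutive points each, and the $y$-order into \emph{rows} in the same way. A \emph{cell} is the intersection of a column and a row.

An \emph{$I$-point} is a point with $x$-coordinate in $I$. A column is \emph{full} if all its points are $I$-points, and \emph{partial} if some but not all are. The full columns are consecutive, and at most two columns are partial. Define $J$-points and full and partial rows symmetrically. The string of $I$ contains:
\begin{enumerate}
\item the range of full columns and the indices of the partial ones;
\item for each row, one bit telling whether it contains an $I$-point;
\item for each cell of each partial column, its size in unary and a bit vector marking its $I$-points, with the points of the cell listed in the $y$-order.
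\end{enumerate}
The string of $J$ contains the analogues of the first two items. Within a cell, the $J$-points are consecutive in the $y$-order. For each cell of each partial row, we store in unary the number of its points below $J$ and the number of its $J$-points. A row or column has at most $s$ cells and at most $s$ points, so both strings have length $\Oh(s)$.

The rectangle contains a point exactly when a full row contains an $I$-point, or a full column contains a $J$-point, or a cell lying in a partial row and a partial column contains a point of both kinds. There are at most four such cells. Each of these at most six tests asks whether a bit vector stored in one string has a one in a range stored in the other. We concatenate the data of the cells of each partial row or column, locate a cell by select on the unary codes, and answer each test by rank.
\end{proof}

\begin{lemma}\label{le:exact}
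Polygon-circle graphs with at most $n$ vertices and at most $k$ corners per vertex have exact distance labels of $\Oh(k\sqrt n)$ bits, decodable in constant time. Given a model, the labels can be computed in polynomial time.
\end{lemma}
\begin{proof}
Take the labels of Theorem~\ref{th:approx}. For each portal $(A,w)$ in the label of $u$, add the string assigned to $I_A(u)$ by Lemma~\ref{le:rect} for the set $\Pi_A$. The decoder selects a portal as before and tests~\eqref{eq:rect}. If the rectangle contains a point, it returns $\rho_A(u)+\rho_A(v)$. Otherwise $d(u,v)\ge\rho_A(u)+\rho_A(v)+1$, and Lemma~\ref{le:record} gives the exact distance.

A portal of a region $U$ has $A\subseteq U$, so $|\Pi_A|\le k|U|$. By~\eqref{eq:decay} and $N\le kn$, the strings added to one label have total length
\[
\Oh\Bigl(\sum_{i\ge0}\sqrt{kN(2/3)^{\lfloor i/2\rfloor}}\Bigr)=\Oh(\sqrt{kN})=\Oh(k\sqrt n).
\]
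This also bounds the remaining $\Oh(\log^2 n)$ bits. The encoder only needs breadth-first searches, sorting, and greedy choices of maximal independent sets.
\end{proof}

\subsection{Matching lower bound}

We apply the counting method of~\cite{GPPR} to an arrangement of chords of the kind used in~\cite{Acan} to count polygon-circle graphs.

\begin{proof}[Proof of Theorem~\ref{th:exact}]
For the upper bound, compute a chord model~\cite{Spinrad} and use Lemma~\ref{le:exact} with $k=2$.

For the lower bound, let $s=\lfloor\sqrt n\rfloor-1\ge2$. Choose pairwise disjoint arcs $I_1,\dots,I_s,J_1,\dots,J_s$. Let $u_i$ be the chord joining the ends of $I_i$, and $v_j$ the chord joining the ends of $J_j$. Take any binary $s\times s$ matrix whose first row and first column consist of ones. For each entry $(i,j)$ equal to one, add a chord from the interior of $I_i$ to the interior of $J_j$.

The graph is connected and has at most $s^2+2s\le n$ vertices. The neighbours of $u_i$ are exactly the chords of row $i$, and those of $v_j$ are exactly the chords of column $j$. So $d(u_i,v_j)=2$ if and only if entry $(i,j)$ is one. The labels of $u_2,\dots,u_s,v_2,\dots,v_s$ therefore determine $(s-1)^2$ arbitrary bits. There are fewer than $2^{L+1}$ strings of length at most $L$, so a scheme of size $L$ satisfies $2(s-1)(L+1)\ge(s-1)^2$.
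\end{proof}

The lower bound yields a gap for all classes closed under vertex-minors, that is, under deleting a vertex and under complementing the subgraph induced by the neighbourhood of a vertex.

\begin{corollary}
A class closed under vertex-minors has exact distance labels of $\Oh(\log^2 n)$ bits if its rank-width is bounded, and requires $\Omega(\sqrt n)$ bits otherwise.
\end{corollary}
\begin{proof}
Bounded rank-width implies bounded clique-width~\cite{OS}, which implies labels of $\Oh(\log^2 n)$ bits~\cite{CV}. For every circle graph $H$, each graph of sufficiently large rank-width has a vertex-minor isomorphic to $H$~\cite{GKMW}. So in the unbounded case the class contains all circle graphs, and Theorem~\ref{th:exact} applies.
\end{proof}

\section{Trapezoid Graphs}\label{sec:trap}

The upper bound of Theorem~\ref{th:trap} is a short consequence of Section~\ref{sec:approx}.

\begin{lemma}\label{le:trapupper}
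Trapezoid graphs have exact distance labels of $\Oh(\log^2 n)$ bits.
\end{lemma}
\begin{proof}
Enlarge the trapezoids slightly so that their corners are distinct. Place the upper corners, in order, on one side of a cut $A$ and the lower corners on the other. By Property~\ref{pr:frame} this is a model of the same graph. All vertices cross $A$, so $\rho_A$ is identically zero.

Arrange the vertices in a balanced binary search tree by their first corner in $A$. For each ancestor $w$ of $u$, including $u$, the label of $u$ stores the name of $w$ and the record for $(A,w)$. If $w$ is the lowest common ancestor of $u$ and $v$, a shortest path from $u$ to $v$ neither precedes $w$ nor is preceded by it, so it touches $w$. Hence Lemma~\ref{le:record} applies to the common ancestor minimising $d(u,w)+d(w,v)$, and returns $\max\{d(u,v),1\}=d(u,v)$.
\end{proof}

\subsection{Evaluating monotone functions}

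We turn to the lower bound. A triangle $z$ has an apex $p(z)$ on the upper line and a base $[l(z),r(z)]$ on the lower line. It is \emph{left of} $z'$ if $p(z)<p(z')$ and $r(z)<l(z')$. Two triangles are adjacent when neither is left of the other. We allow equal coordinates and one-point bases. They can be removed without changing the graph, by slightly lengthening all bases and spreading equal apexes in the order of decreasing $l$.

\begin{lemma}\label{le:gadget}
Let $S\subseteq\{0,\dots,W-1\}$, and let $g_0,\dots,g_{M-1}\colon S\to\{0,\dots,W-1\}$ be nondecreasing functions with $g_i(a)\ge a$. There is a connected simple-triangle graph with at most $5MW$ vertices, among them distinct vertices $v(m,c)$ for $0\le m<M$ and $0\le c<W$, such that for all $m<m'$, $a\in S$ and $c$,
\[
d\bigl(v(m,a),v(m',c)\bigr)\le2(m'-m)+1\quad\Longleftrightarrow\quad c\le\max_{m\le i<m'}g_i(a).
\]
\end{lemma}
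\begin{proof}
For each integer $0\le x<2MW$, take a segment $e_x$ with apex $x$ and base point $x+W$, and a segment $e'_x$ with apex $x+W$ and base point $x$. For each $i$ and each $a\in S$, take a \emph{shortcut} triangle with base
\[
[\,2Wi+W+a,\ 2Wi+W+g_i(a)\,]
\]
and apex $2Wi+W+a$. Set $v(m,c)=e_{2Wm+c}$. The graph is connected, because $e_x$ is adjacent to $e'_y$ whenever $|x-y|\le W$, and every shortcut shares its apex with a segment.

Let $X$ be a ball centred at $v(m,a)$. Its \emph{front} is the pair $(t,b)$, where $t$ is the largest apex and $b$ the largest right end of a base in $X$. Call $z$ \emph{reached} if $p(z)\le t$ or $l(z)\le b$. Every vertex touching $X$ is reached. As $X$ is connected, a vertex not touching it is left of all of $X$ or right of all of $X$, and in the second case it is not reached. This has two consequences. First, $v(m',c)$, which is right of the centre, touches $X$ exactly when it is reached. Second, the front of the next larger ball consists of the maxima of $p$ and $r$ over all reached vertices.

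Let $\varphi(b)$ be the largest $r(z)$ over shortcuts $z$ with $l(z)\le b$, or $-\infty$ if there are none. If $t,b<2MW$, the next front is
\begin{equation}\label{eq:front}
\bigl(\max\{t,\,b+W\},\ \max\{b,\,t+W,\,\varphi(b)\}\bigr).
\end{equation}
Indeed, $b+W$, $t+W$ and $\varphi(b)$ are attained by $e'_b$, $e_t$ and a shortcut. Conversely, every vertex satisfies $r(z)\le p(z)+W$ and $p(z)\le l(z)+W$. So $p(z)\le t$ implies $r(z)\le t+W$, while $l(z)\le b$ implies $p(z)\le b+W$ and $r(z)\le\max\{b,\varphi(b)\}$.

Suppose that $i<m'$ and $a\le\gamma<W$, and put $\gamma'=\max\{\gamma,g_i(a)\}$. By monotonicity, $\varphi(2Wi+W+a)=2Wi+W+g_i(a)$. Also, $\varphi(b)<2W(i+1)$ whenever $b<2W(i+1)$. Two applications of~\eqref{eq:front} thus give
\begin{align*}
(2Wi+\gamma,\ 2Wi+W+a)&\longmapsto(2W(i+1)+a,\ 2Wi+W+\gamma')\\
&\longmapsto(2W(i+1)+\gamma',\ 2W(i+1)+W+a).
\end{align*}
The ball of radius zero has a front of the first form, with $i=m$ and $\gamma=a$. By induction, the ball of radius $2(m'-m)$ has front $(2Wm'+\gamma,\,2Wm'+W+a)$, where $\gamma=\max_{m\le i<m'}g_i(a)\ge a$. It reaches $v(m',c)$ exactly when $c\le\gamma$.
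\end{proof}

\subsection{Random functions}

Fix $h\ge2$, let $\kappa=12h^2$, and choose a prime $R$ with $h^2\kappa\le R\le2h^2\kappa$. Put
\[
Q=R+h\kappa,\qquad W=2Q^h,\qquad\eps_j=\kappa Q^{h-j-1}\quad(1\le j<h).
\]
We have $(Q/R)^h\le(1+1/h)^h<3$. Summing a geometric series gives
\begin{equation}\label{eq:tail}
\sum_{i>j}(h-1)\eps_i<\eps_j/2,\qquad\text{and hence}\qquad\sum_{i\ge j}(h-1)\eps_i<h\eps_j.
\end{equation}

Words are over the alphabet $\{0,\dots,R-1\}$, and $\alpha_{\le j}$ is the prefix of $\alpha$ of length $j$. For a word $\alpha$ of length $h$, let $\val(\alpha)=\sum_{j=1}^h\alpha_jQ^{h-j}$, and let $S$ be the set of these values. For each pair of nonempty words $z,\beta$ with $|z|+|\beta|\le h$, draw an independent uniform \emph{symbol} $\xi(z,\beta)\in\{0,\dots,h-1\}$. Let $\Xi_r$ be the tuple of symbols with $|z|+|\beta|=r$; there are $(r-1)R^r$ of them. Write $\Xi_{\le r}=(\Xi_1,\dots,\Xi_r)$.

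For a word $z$ of length $s$, where $1\le s\le h$, define its \emph{priority} $\pi(z)=(h-s)R+(R-1-z_s)$ and the function
\begin{equation}\label{eq:g}
g_z(\val(\alpha))=\val(\alpha)+\pi(z)\,h\eps_1+\sum_{j=1}^{h-s}\xi(z,\alpha_{\le j})\,\eps_j.
\end{equation}

\begin{property}\label{pr:g}
Each $g_z$ is nondecreasing on $S$ and satisfies $a\le g_z(a)<W$. If $\pi(z)>\pi(z')$, then $g_z(a)>g_{z'}(a)$ for all $a\in S$.
\end{property}
\begin{proof}
By~\eqref{eq:tail}, the sum in~\eqref{eq:g} lies in $[0,h\eps_1)$. This proves the last claim. Since $0\le\pi(z)<hR$, it also gives $a\le g_z(a)<Q^h+h^2R\eps_1\le Q^h+R^2Q^{h-2}<W$.

Let $\alpha,\alpha'$ first differ at position $j$, with $\alpha_j<\alpha'_j$. If $j>h-s$, their sums in~\eqref{eq:g} are equal. Otherwise the sums differ by less than $h\eps_j$, whereas
\[
\val(\alpha')-\val(\alpha)\ge Q^{h-j}-\sum_{i>j}(R-1)Q^{h-i}>(Q-R)Q^{h-j-1}=h\eps_j.\qedhere
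\]
\end{proof}

The words of length at most $h$ form a complete $R$-ary tree with $M\le2R^h$ nodes. Number them from zero in postorder, visiting children by increasing last letter, and let $m(z)$ be the number of $z$. Apply Lemma~\ref{le:gadget} with $g_z$ as function number $m(z)$, using the identity for the root. This gives a random graph $G$ with at most $5MW=2^{\Oh(h\log h)}$ vertices.

\begin{property}\label{pr:compare}
Let $x$ be a word of length $h$, let $1\le s\le h$, and put $z=x_{\le s}$ and $y=x_{\le s-1}$. For $a\in S$ and $0\le c<W$, the distance between $v(m(x),a)$ and $v(m(y),c)$ determines whether $c\le g_z(a)$.
\end{property}
\begin{proof}
The nodes numbered from $m(x)$ to $m(y)-1$ include $z$. Each of the others is a later sibling of $z$ or is deeper than $z$, so it has a smaller priority. By Property~\ref{pr:g}, the maximum in Lemma~\ref{le:gadget} is $g_z(a)$.
\end{proof}

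\subsection{Counting the information}

Fix an exact scheme and apply it to $G$, so that the labels become random variables. We first find small sets of labels that reveal $\Xi_r$.

Identify the alphabet with the field $\mathbb F_R$. For a polynomial $f\in\mathbb F_R[T]$ of degree less than $h$, let $x(f)$ and $\alpha(f)$ be the words formed by the $h$ coefficients of $f(T)$ and of $f(T+1)$, starting from the constant term. The \emph{source} of $f$ is the vertex $v(m(x(f)),\val(\alpha(f)))$.

For $1\le r\le h$, an \emph{$r$-batch} is a coset of the subspace of polynomials of degree less than $r$. There are $R^{h-r}$ such batches, and for $r\ge2$ each is a disjoint union of $(r-1)$-batches. We write $\ell(C)$ for the tuple of labels of the sources of a batch $C$.

For $2\le r\le h$, an \emph{$r$-probe} is a vertex $v(m(y),c)$ such that, for some $s,j\ge1$ with $s+j=r$, the word $y$ has length $s-1$ and $c<W$ is a positive multiple of $\eps_j/2$. The number of $r$-probes is at most
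\begin{equation}\label{eq:probes}
\sum_{s+j=r}R^{s-1}\frac{2W}{\eps_j}=\sum_{s+j=r}\frac{4R^{s-1}Q^{j+1}}{\kappa}\le\frac{12(r-1)R^r}{\kappa}\le\frac{R^r}{h}.
\end{equation}
The choice of sources and probes does not depend on the symbols.

\begin{lemma}\label{le:reveal}
Let $C$ be an $r$-batch with $r\ge2$. Then $\Xi_r$ is determined by $\ell(C)$, the labels of the $r$-probes, and $\Xi_{\le r-1}$.
\end{lemma}
\begin{proof}
Consider a symbol $\xi(z,\beta)$ with $|z|=s$, $|\beta|=j$ and $s+j=r$. The conditions $x(f)_{\le s}=z$ and $\alpha(f)_{\le j}=\beta$ prescribe $f$ modulo $T^s$ and modulo $(T-1)^j$. The batch contains exactly one polynomial from each residue class modulo $T^s(T-1)^j$. By the Chinese remainder theorem, some $f\in C$ satisfies both conditions. Put $a=\val(\alpha(f))$.

By Property~\ref{pr:compare}, the label of the source of $f$ and the labels of the probes let us compare $g_z(a)$ with every positive multiple of $\eps_j/2$ below $W$. So we know $\lfloor2g_z(a)/\eps_j\rfloor$. By~\eqref{eq:tail} and~\eqref{eq:g},
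\[
g_z(a)=K+\xi(z,\beta)\,\eps_j+\eta,\qquad0\le\eta<\eps_j/2,
\]
where $K$ is determined by $\Xi_{\le r-1}$. Different values of $\xi(z,\beta)$ give values of $g_z(a)$ more than $\eps_j/2$ apart, so the symbol is determined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trap}]
The upper bound is Lemma~\ref{le:trapupper}. For the lower bound, choose $h=\Theta(\log n/\log\log n)$ so that $G$ has at most $n$ vertices. If the scheme has size $L$, the Shannon entropy of each label is at most $\Lambda=L+1$. For $1\le r\le h$, define
\[
E_r=R^{-h}\sum_{r\text{-batches }C}H\bigl(\ell(C)\mid\Xi_{\le r}\bigr).
\]
There are $R^h$ sources, so $E_1\le\Lambda$. Clearly $E_h\ge0$.

Let $C$ be an $r$-batch with $r\ge2$. Lemma~\ref{le:reveal} and~\eqref{eq:probes} give $H(\Xi_r\mid\ell(C),\Xi_{\le r-1})\le\Lambda R^r/h$. By independence, $H(\Xi_r\mid\Xi_{\le r-1})=(r-1)R^r\log h$. Let $C'$ range over the $(r-1)$-batches contained in $C$. Subadditivity and the chain rule give
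\begin{align*}
\sum_{C'}H\bigl(\ell(C')\mid\Xi_{\le r-1}\bigr)&\ge H\bigl(\ell(C)\mid\Xi_{\le r-1}\bigr)\\
&=H\bigl(\ell(C)\mid\Xi_{\le r}\bigr)+H(\Xi_r\mid\Xi_{\le r-1})-H\bigl(\Xi_r\mid\ell(C),\Xi_{\le r-1}\bigr)\\
&\ge H\bigl(\ell(C)\mid\Xi_{\le r}\bigr)+R^r\bigl((r-1)\log h-\Lambda/h\bigr).
\end{align*}
Summing over the $R^{h-r}$ batches and dividing by $R^h$, we obtain
\[
E_{r-1}-E_r\ge(r-1)\log h-\Lambda/h.
\]
Adding these inequalities for $r=2,\dots,h$ yields $2\Lambda\ge\binom h2\log h$. Therefore
\[
L=\Omega(h^2\log h)=\Omega(\log^2 n/\log\log n).\qedhere
\]
\end{proof}

\section{Conclusion}

The optimal size of distance labels for circle graphs is $\Theta(\sqrt n)$ bits without error and $\Theta(\log^2 n)$ bits with any fixed additive error $r\ge1$. The leading constants remain unknown. For trapezoid graphs we have ruled out logarithmic labels, but our two bounds differ by a factor of $\log\log n$, and we do not know whether either is tight.

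\end{document}
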